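\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\hSig}{\widehat\Sigma}
\newcommand{\tSig}{\widetilde\Sigma}
\newcommand{\trho}{\tilde\rho}
\newcommand{\betah}{\hat\beta}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sign}{sign}

\title{A Short Proof of Sign Consistency and Error Bounds for CoCoLasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CoCoLasso is a convex version of the Lasso for regression with noisy or missing covariates. Datta and Zou (2017) proved its $\ell_1$ and $\ell_2$ error bounds and its sign consistency. Their proof of sign consistency combines a primal--dual witness with perturbation bounds for an inverse Gram matrix. We give a proof that needs neither. Convexity bounds the $\ell_1$ norm of the estimate without any design condition, so the error in the Gram matrix can be counted as noise. This gives one deterministic inequality containing a free vector. Three choices of that vector yield the error bounds, the absence of false positives and the $\ell_\infty$ bound. Both theorems are recovered in full, with wider parameter ranges and a smaller $\ell_\infty$ constant.
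\end{abstract}

\noindent\emph{MSC:} Primary 62J07; secondary 62F12.\\
\emph{Keywords:} CoCoLasso, irrepresentable condition, measurement error, sign consistency.

\section{Introduction}

Covariates in high-dimensional studies are often measured with error or partly missing. Consider the linear model $y=X\beta^*+w$, where $X$ is an $n\times p$ design matrix, $\beta^*$ has $s$ non-zero entries and $w$ is noise. The Lasso depends on the data only through $\Sigma=X'X/n$ and $\rho=X'y/n$, since it minimizes
\[
\tfrac12\beta'\Sigma\beta-\rho'\beta+\lam\|\beta\|_1 .
\]
When only a corrupted copy of $X$ is observed, Loh and Wainwright \cite{loh12} replace $(\Sigma,\rho)$ by unbiased estimates $(\hSig,\trho)$. The matrix $\hSig$ is often indefinite. Datta and Zou \cite{dz} restore convexity by passing to a nearest positive semi-definite matrix $\tSig$, and call the resulting estimator CoCoLasso. They prove error bounds under a restricted eigenvalue condition and sign consistency under an irrepresentable condition.

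The difficulty is that these conditions concern $\Sigma$, while the estimator is computed from $\tSig$. The proofs in \cite{dz} carry each condition over from one matrix to the other. For sign consistency this requires perturbation bounds for $\tSig_{S,S}^{-1}$ and $\tSig_{S^c,S}\tSig_{S,S}^{-1}$, where $S$ is the true support; these come from \cite{mai}. The bounds are fed into the primal--dual witness construction of Wainwright \cite{wain}, and the primal and dual vectors are then expanded and estimated term by term. Work on related estimators uses similar tools. S{\o}rensen, Frigessi and Thoresen \cite{sor} impose the irrepresentable condition on the corrected matrix itself. Loh and Wainwright \cite{loh17} extend the witness construction to non-convex programs. The analysis of a shrinkage surrogate in \cite{lpd} invokes the general witness-based theorem of \cite{lst}.

In this article we show that neither condition has to be carried over. The inequality $\tSig\ge0$ and a large enough penalty already force $\|\betah\|_1\le3\|\beta^*\|_1$. Hence $(\tSig-\Sigma)\betah$ is small in every coordinate, and $\betah$ behaves like a Lasso solution for the \emph{true} matrix $\Sigma$ with slightly more noise. Lemma~\ref{lem:key} expresses this as a single inequality, from which both theorems are read off. The proof has no restricted program, no dual vector and no inverse of a random matrix. The only result we quote is Hoeffding's inequality for sub-Gaussian sums.

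The ingredients have precedents. Rosenbaum and Tsybakov \cite[Theorem 3]{rose} use a bound on the $\ell_1$ norm to turn matrix error into noise for their matrix uncertainty selector, which minimizes that norm by definition. The bound $\|\betah\|_1\le3\|\beta^*\|_1$ and the cone argument behind Theorem~\ref{th:error} are standard for the clean Lasso; see \cite{brt} and \cite[Chapter 6]{buhl}. The vector we use to exclude false positives comes from the anti-projection argument of van de Geer and B\"uhlmann \cite[Lemmas 6.1 and 6.2]{vdg} for the noiseless Lasso. Our contribution is to combine these ideas so that the perturbation analysis disappears. We are not aware of an earlier proof of the theorems of \cite{dz} along these lines.

Section~\ref{sec:coco} defines the estimator. Section~\ref{sec:theory} states the theorems and checks that they contain those of \cite{dz}. Section~\ref{sec:summary} is a summary, and the proofs are in Section~\ref{sec:proofs}.

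\section{CoCoLasso}\label{sec:coco}

For a matrix $K=(k_{ij})$, put $\|K\|_{\max}=\max_{i,j}|k_{ij}|$ and $\|K\|_\infty=\max_i\sum_j|k_{ij}|$. The triangle inequality gives
\begin{equation}\label{eq:norms}
\|Kx\|_\infty\le\|K\|_{\max}\|x\|_1,\qquad \|K'x\|_1\le\|K\|_\infty\|x\|_1 .
\end{equation}
We write $K\ge0$ if $K$ is symmetric and positive semi-definite. The design $X$ is fixed, and each of its columns has squared length $n$. The errors $w_i$ are independent, centered and sub-Gaussian with parameter $\sigma^2$ (Appendix~\ref{app:subg}). Let $S$ be the support of $\beta^*$, let $s=|S|\ge1$, and put $B=\|\beta^*\|_\infty$. Subscripts $S$ and $S^c$ select subvectors and blocks.

Given the surrogates $\hSig$ and $\trho$, let $\tSig$ minimize $\|K-\hSig\|_{\max}$ over $K\ge0$. A CoCoLasso estimate $\betah$ is a minimizer of
\begin{equation}\label{eq:f}
f(\beta)=\tfrac12\beta'\tSig\beta-\trho'\beta+\lam\|\beta\|_1,\qquad\lam>0 .
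\end{equation}
Since $\trho$ need not lie in the range of $\tSig$, the existence of a minimizer has to be proved. Put $D=\tSig-\Sigma$. As observed in \cite{dz}, $\Sigma$ is one of the competitors in the definition of $\tSig$, so
\begin{equation}\label{eq:proj}
\|D\|_{\max}\le\|\tSig-\hSig\|_{\max}+\|\hSig-\Sigma\|_{\max}\le2\|\hSig-\Sigma\|_{\max}.
\end{equation}

\section{Theoretical Analysis}\label{sec:theory}

The assumptions in this section are those of \cite{dz}. Our comparisons refer to the October 2015 arXiv version of that paper.

\subsection{$\ell_1$ and $\ell_2$ error bounds}

The corruption of the covariates enters only through the following condition.

\begin{defn}[Closeness]
The surrogates satisfy the closeness condition with parameters $\zeta,\eps_0>0$ if, for universal constants $C_0,c_0>0$, all $i,j$ and all $0<t\le\eps_0$,
\begin{equation}\label{eq:close}
\begin{aligned}
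\Pr(|\hSig_{ij}-\Sigma_{ij}|\ge t)&\le C_0\exp(-c_0nt^2/\zeta),\\
\Pr(|\trho_j-\rho_j|\ge t)&\le C_0\exp\bigl(-c_0nt^2/(s^2\zeta)\bigr).
\end{aligned}
\end{equation}
\end{defn}

The parameters may depend on $\beta^*_S$, on $\sigma^2$ and on the law of the corruption. The condition remains true when $\zeta$ is increased. Datta and Zou use this freedom: in the proofs of their Theorems 1 and 2 they redefine $\zeta$ to be, respectively,
\[
\zeta_1=\max(\zeta,B^2\zeta,\sigma^2)\qquad\text{and}\qquad\zeta_2=\max(\zeta,\sigma^2).
\]
We keep the three symbols apart. All failure probabilities are expressed through
\[
\delta(t,\zeta)=Cp^2\exp\bigl(-cnt^2/(s^2\zeta)\bigr),
\]
where $C$ and $c$ are universal constants fixed in the proof of Lemma~\ref{lem:tail}.

The restricted eigenvalue condition asks that, for some $\Omega>0$,
\begin{equation}\label{eq:re}
x'\Sigma x\ge\Omega\|x\|_2^2\qquad\text{whenever }\|x_{S^c}\|_1\le3\|x_S\|_1 .
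\end{equation}

\begin{thm}\label{th:error}
Assume \eqref{eq:close} and \eqref{eq:re}, and let $0<\lam\le\eps_0$. With probability at least $1-2\delta(\lam,\zeta_1)$, the function $f$ has a minimizer, and every minimizer satisfies
\[
\|\betah-\beta^*\|_2\le\frac{3\lam\sqrt s}{2\Omega},\qquad
\|\betah-\beta^*\|_1\le\frac{6\lam s}{\Omega}.
\]
\end{thm}

This contains Theorem 1 of \cite{dz}. That theorem also assumes $\lam\le12\eps_0B$, and its failure probability has the further term $Cp^2\exp(-cn\eps^2/\zeta_1)$ with $\eps\le\min(\eps_0,\Omega/(64s))$. The extra term pays for carrying \eqref{eq:re} over to $\tSig$.

\subsection{Sign consistency}

We now replace \eqref{eq:re} by the minimum eigenvalue and irrepresentable conditions
\begin{equation}\label{eq:irr}
\Lambda_{\min}(\Sigma_{S,S})=C_{\min}>0,\qquad
\|\Sigma_{S^c,S}\Sigma_{S,S}^{-1}\|_\infty=1-\gamma<1 .
\end{equation}
Note that $0<\gamma\le1$. Put $\phi=\|\Sigma_{S,S}^{-1}\|_\infty$ and $\beta^*_{\min}=\min_{j\in S}|\beta^*_j|$.

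\begin{thm}\label{th:sign}
Assume \eqref{eq:close} and \eqref{eq:irr}. Let $0<\lam\le\eps_0$ and $0<\eps\le\min(\eps_0,C_{\min},\gamma\lam/B)$. With probability at least $1-\delta(\gamma\lam,\zeta_2)-\delta(\eps,\zeta)$, all of the following hold.
\begin{enumerate}
\item[(a)] The function $f$ has exactly one minimizer $\betah$, and $\betah_{S^c}=0$.
\item[(b)] $\|\betah_S-\beta^*_S\|_\infty\le\frac32\phi\lam$.
\item[(c)] If $\beta^*_{\min}>\frac32\phi\lam$, then $\sign(\betah)=\sign(\beta^*)$.
\end{enumerate}
\end{thm}

Let us check that this contains Theorem 2 of \cite{dz}. The range $\lam\le\min(\eps_0,4\eps_0/\gamma)$ used there equals ours, because $\gamma\le1$. The failure probability there is $\delta(\gamma\lam,\zeta_2)+\delta(\eps,\zeta_2)$, which is at least ours. Parts (b) and (c) are stated there with the constant $\kappa=4\phi+C_{\min}^{-1/2}$, which is strictly larger than $\frac32\phi$. Finally, $\eps$ ranges there up to $\min(\eps_1,\lam/(\lam\eps_2+\eps_3))$ for unspecified positive constants $\eps_i$. Our theorem supplies $\eps_1=\min(\eps_0,C_{\min})$, $\eps_3=B/\gamma$ and any $\eps_2>0$. It also covers every $\eps$ admitted by the proof in \cite{dz}, whose requirements imply $\eps\le\min(\eps_0,C_{\min}/2)$ and
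\[
\eps\le\frac{\gamma\lam}{8B\phi\|\Sigma_{S,S}\|_\infty}\le\frac{\gamma\lam}{8B}.
\]

Our $\eps_3$ depends on $\gamma$, as does the one produced by that proof. If $\zeta_1$ is used in both theorems, this dependence can be removed. Indeed, for any $0<\eps\le\min(\eps_0,C_{\min})$ we may apply Theorem~\ref{th:sign} with $\min(\eps,\gamma\lam/B)$ in place of $\eps$. The failure probability is then at most $2\delta(\gamma\lam,\zeta_1)+\delta(\eps,\zeta)$.

The choice $\eps=\min(\gamma\lam,C_{\min})/\max(1,B)$ bounds the failure probability by $2\delta(\min(\gamma\lam,C_{\min}),\zeta_1)$, which gives the asymptotic statement.

\begin{corollary}
Consider a sequence of problems satisfying \eqref{eq:close} and \eqref{eq:irr}, with $p\ge2$, $\lam\le\eps_0$ and $\min(\gamma\lam,C_{\min})\gg s(\zeta_1\log p/n)^{1/2}$. Then (a) and (b) hold with probability tending to one. If also $\beta^*_{\min}>\frac32\phi\lam$, then CoCoLasso is sign consistent.
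\end{corollary}

Condition \eqref{eq:close} is a hypothesis of both theorems, here as in \cite{dz}. Its verification for additive errors, multiplicative errors and missing data is a separate matter, treated in \cite[Section 4]{dz}.

\section{Summary}\label{sec:summary}

We have derived the error bounds and the sign consistency of CoCoLasso from one inequality involving the true Gram matrix. The only properties of $\tSig$ that we use are $\tSig\ge0$ and \eqref{eq:proj}. The same proof therefore applies to any positive semi-definite surrogate with comparable entrywise accuracy.

\section{Proofs}\label{sec:proofs}

All the randomness that affects the bounds is collected in the number
\begin{equation}\label{eq:eta}
\eta=\|\trho-\Sigma\beta^*\|_\infty+3Bs\|D\|_{\max}.
\end{equation}

\subsection{Two lemmas}

The first lemma is deterministic and uses no condition on the design.

\begin{lemma}\label{lem:key}
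Suppose that $\eta\le\lam/2$. Then $f$ has a minimizer. If $\betah$ is any minimizer and $v=\betah-\beta^*$, then
\begin{equation}\label{eq:key}
z'\Sigma v\le(\lam+\eta)\|z_S\|_1-(\lam-\eta)\|v_{S^c}\|_1
\qquad\text{for every $z\in\mathbb R^p$ with }z_{S^c}=v_{S^c}.
\end{equation}
\end{lemma}

\begin{proof}
Write the gradient of the quadratic part of $f$ as
\[
\tSig\beta-\trho=\Sigma(\beta-\beta^*)-r(\beta),\qquad r(\beta)=\trho-\Sigma\beta^*-D\beta .
\]
By \eqref{eq:norms} and $\|\beta^*\|_1\le Bs$, we have $\|r(\beta)\|_\infty\le\eta$ on the ball $\|\beta\|_1\le3\|\beta^*\|_1$. Since $\tSig\ge0$, the quadratic part lies above its tangent plane at $\beta^*$. So for every $\beta$,
\[
f(\beta)-f(\beta^*)\ge-\tfrac\lam2\|\beta-\beta^*\|_1+\lam\|\beta\|_1-\lam\|\beta^*\|_1
\ge\tfrac\lam2\bigl(\|\beta\|_1-3\|\beta^*\|_1\bigr).
\]
Thus the continuous function $f$ attains its minimum, and every minimizer lies in the ball. In particular $\|r(\betah)\|_\infty\le\eta$.

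Now move from $\betah$ to $\betah-tz$, where $0<t\le1$. As $z_{S^c}=\betah_{S^c}$, this multiplies the coordinates outside $S$ by $1-t$. The $\ell_1$ norm therefore grows by at most $t\|z_S\|_1-t\|v_{S^c}\|_1$, and
\[
0\le\frac{f(\betah-tz)-f(\betah)}t
\le-z'\Sigma v+z'r(\betah)+\frac t2z'\tSig z+\lam\|z_S\|_1-\lam\|v_{S^c}\|_1 .
\]
Let $t\to0$ and use $z'r(\betah)\le\eta(\|z_S\|_1+\|v_{S^c}\|_1)$.
\end{proof}

The second lemma controls the two terms of $\eta$ by union bounds.

\begin{lemma}\label{lem:tail}
Under \eqref{eq:close}, for $0<t_1,t_2\le\eps_0$, with probability at least $1-\delta(t_1,\zeta_2)-\delta(t_2,\zeta)$,
\[
s\|D\|_{\max}\le t_2/12\qquad\text{and}\qquad\eta\le(t_1+Bt_2)/4 .
\]
\end{lemma}

\begin{proof}
We have $\trho-\Sigma\beta^*=(\trho-\rho)+X'w/n$. By \eqref{eq:proj} and \eqref{eq:eta}, it suffices that
\[
\|\trho-\rho\|_\infty<\frac{t_1}8,\qquad
\|X'w/n\|_\infty<\frac{t_1}8,\qquad
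\|\hSig-\Sigma\|_{\max}<\frac{t_2}{24s}.
\]
Apply \eqref{eq:close} to each entry of the first and third quantities. Apply \eqref{eq:hoeff} to each entry of the second, noting that the columns of $X/n$ have squared length $1/n$. The total failure probability is at most
\[
pC_0\exp\Bigl(-\frac{c_0nt_1^2}{64s^2\zeta}\Bigr)
+pC_1\exp\Bigl(-\frac{c_1nt_1^2}{64\sigma^2}\Bigr)
+p^2C_0\exp\Bigl(-\frac{c_0nt_2^2}{576s^2\zeta}\Bigr).
\]
The claim follows with $C=C_0+C_1$ and $c=\min(c_0,c_1)/576$.
\end{proof}

\subsection{Proof of Theorem \ref{th:error}}

Take $t_1=\lam$ and $t_2=\lam/\max(1,B)$ in Lemma~\ref{lem:tail}. Then $\eta\le\lam/2$ with probability at least $1-2\delta(\lam,\zeta_1)$. On this event a minimizer exists by Lemma~\ref{lem:key}, and the choice $z=v$ in \eqref{eq:key} gives
\[
0\le v'\Sigma v\le\tfrac\lam2\bigl(3\|v_S\|_1-\|v_{S^c}\|_1\bigr).
\]
So \eqref{eq:re} applies to $v$, and $\Omega\|v\|_2^2\le\frac32\lam\|v_S\|_1\le\frac32\lam\sqrt s\|v\|_2$. This is the $\ell_2$ bound. The $\ell_1$ bound follows from $\|v\|_1\le4\|v_S\|_1\le4\sqrt s\|v\|_2$. \qed

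\subsection{Proof of Theorem \ref{th:sign}}

Take $t_1=\gamma\lam$ and $t_2=\eps$ in Lemma~\ref{lem:tail}. With the stated probability,
\[
\eta\le\gamma\lam/2\qquad\text{and}\qquad s\|D\|_{\max}<C_{\min}.
\]
We work on this event, where Lemma~\ref{lem:key} applies. Let $\betah$ be any minimizer and $v=\betah-\beta^*$.

\begin{proof}[Proof of part (a)]
Choose $z_{S^c}=v_{S^c}$ and $z_S=-\Sigma_{S,S}^{-1}\Sigma_{S,S^c}v_{S^c}$. Then $\Sigma z$ vanishes on $S$ and $v-z$ vanishes on $S^c$, so $z'\Sigma v=z'\Sigma z\ge0$. By \eqref{eq:norms} and \eqref{eq:irr}, $\|z_S\|_1\le(1-\gamma)\|v_{S^c}\|_1$. Hence \eqref{eq:key} gives
\[
0\le\bigl((2-\gamma)\eta-\gamma\lam\bigr)\|v_{S^c}\|_1\le-\tfrac12\gamma^2\lam\|v_{S^c}\|_1 .
\]
Thus $\betah_{S^c}=v_{S^c}=0$, and every minimizer is supported in $S$. For $x\ne0$ supported in $S$,
\[
x'\tSig x\ge C_{\min}\|x\|_2^2-\|D\|_{\max}\|x\|_1^2\ge(C_{\min}-s\|D\|_{\max})\|x\|_2^2>0 .
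\]
So $f$ is strictly convex on a subspace containing all its minimizers, and the minimizer is unique.
\end{proof}

\begin{proof}[Proof of parts (b) and (c)]
Fix $j\in S$, and let $e_j$ be the corresponding coordinate vector in $\mathbb R^S$. Since $v_{S^c}=0$, we may choose $z_{S^c}=0$ and $z_S=\pm\Sigma_{S,S}^{-1}e_j$. Then $z'\Sigma v=\pm v_j$, and $\|z_S\|_1\le\phi$ by \eqref{eq:norms} and the symmetry of $\Sigma_{S,S}^{-1}$. Hence \eqref{eq:key} gives
\[
|v_j|\le(\lam+\eta)\phi\le\tfrac32\phi\lam ,
\]
which is (b). Under the hypothesis of (c) we get $|\betah_j-\beta^*_j|<|\beta^*_j|$ for all $j\in S$. Together with (a), this proves (c).
\end{proof}

\begin{remark}
The argument does not implicitly establish the design conditions for $\tSig$, since it applies when they fail. Let $p=3$, $S=\{1,2\}$, $0<d<1/2$ and
\[
\tSig=\begin{pmatrix}1&1-2d^2&d\\1-2d^2&1&-d\\d&-d&1\end{pmatrix}.
\]
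Let $\Sigma$ be the same matrix with the entries $\pm d$ replaced by $0$, and let $\trho=\Sigma\beta^*$. The block $\tSig_{S,S}$ is positive definite and its Schur complement is zero, so $\tSig\ge0$. This matrix violates \eqref{eq:re}, because it annihilates $(-1,1,2d)'$. It violates \eqref{eq:irr}, because $\|\tSig_{S^c,S}\tSig_{S,S}^{-1}\|_\infty=1/d$. Yet $\gamma=1$ for $\Sigma$ and $\eta=6Bd$, so the first step in the proof of (a) shows that $\betah_3=0$ whenever $\lam\ge12Bd$.
\end{remark}

\appendix
\section{Sub-Gaussian Random Variables}\label{app:subg}

A random variable $W$ is sub-Gaussian with parameter $\sigma^2$ if $\Pr(|W|>t)\le2\exp(-t^2/(2\sigma^2))$ for all $t>0$. We use the following form of Hoeffding's inequality \cite[Lemma 5.5 and Proposition 5.10]{versh}. There are universal constants $C_1,c_1>0$ such that, if $w_1,\dots,w_n$ are independent, centered and sub-Gaussian with parameter $\sigma^2$, then for every fixed non-zero $a\in\mathbb R^n$ and every $t>0$,
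\begin{equation}\label{eq:hoeff}
\Pr(|a'w|\ge t)\le C_1\exp\Bigl(-\frac{c_1t^2}{\sigma^2\|a\|_2^2}\Bigr).
\end{equation}

\end{document}
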